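# ZEROS IN THE INVERSE MOMENT MATRIX IMPLY CONDITIONAL INDEPENDENCE FOR ALMOST EVERY EXTERNAL FIELD

Claude

*Autonomous unpublished manuscript*

We study when a zero in the inverse of a moment matrix forces conditional independence. If the conditioning variables are bounded and integer valued, we prove that it does so for almost every external field, whatever the interactions. More precisely, the partial covariance of $X$ and $Y$ given $Z$ vanishes under all exponential tilts if and only if, for every $N$, the sums of $N$ independent copies of $X$ and of $Y$ are independent given the sum of the copies of $Z$. The proof rests on the rigidity of variations of Hodge structure. The statement fails for unbounded $Z$, but the implication from zeros to conditional independence holds for arbitrary $Z$ once the field may contain one quadratic term.

**1. Introduction.** For a normal vector, a zero off the diagonal of the inverse covariance matrix means that two coordinates are independent given the others. Covariance selection [9] and the theory of Gaussian graphical models [14] are built on this fact. For other distributions neither property implies the other; see Baba, Shibata and Sibuya [1].

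Helton, Lasserre and Putinar [12] showed that such zeros express a conditional triangularity of the orthogonal polynomials. They then asked for which distributions zero partial correlation does imply conditional independence ([12], Section 6.2). Loh and Wainwright [15] also point to the lack of a general relationship outside the Gaussian case. For discrete models they proved that the inverse covariance matrix of a suitable family of indicator functions has the zero pattern of a triangulation of the graph. They also showed that the remaining blocks are nonzero when all parameters of the model are generic. Morrison, Baptista and Basor [17] showed that the zero pattern is approximately preserved by certain coordinatewise transformations of a normal vector.

We give an answer in which the interactions are fixed and arbitrary. Multiply a measure $\mu$ by $e^{\theta\cdot x}$ and normalize. This operation, called applying the *external field* $\theta$, does not affect the conditional independence of two groups of coordinates given the rest. It does not change the covariance of a normal law. For other laws it moves the covariance, and can destroy a zero of the inverse. We prove that, for bounded integer valued conditioning variables, *every zero which is not destroyed in this way is a conditional independence*. Thus the classical implication holds for every such distribution and almost every field. We also identify these zeros exactly: they are the conditional independence relations shared by the sample sums of all sizes.

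When the conditioning variables are binary the implication is elementary, since a strong field freezes them at any prescribed value. The difficulty is that a field cannot freeze a variable at an interior point of its range. No argument by local expansion can overcome this, because the implication is false for an unbounded integer variable with exponential tails. Our argument is global. As in [15], we view the inverse covariance as the Hessian of a Legendre transform. We then pass to complex fields and use theorems of Huh [13] and Deligne [7].

Section 3 states the main result, and Sections 4–6 prove it. Section 7 contains the counterexamples and a theorem for arbitrary conditioning variables, valid for inverse moment matrices of any degree in those variables.

**2. Notation and definitions.** Let $W=(X,Y,Z)$ be a random vector in $\mathbb R^p\times\mathbb R^q\times\mathbb R^k$ with law $\mu$. We assume that $\mu$ is not carried by an affine hyperplane and that its Laplace transform is finite near the origin. We write $X\perp Y\mid Z$ for conditional independence, and $(X^{(N)},Y^{(N)},Z^{(N)})$ for the sum of $N$ independent copies of $W$.

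2.1. *Fields and moment matrices.* For $\theta=(s,t,u)$ put
$$\psi(\theta)=\log \mathbf E\,e^{s\cdot X+t\cdot Y+u\cdot Z},\qquad \mu_\theta(dx)=e^{\theta\cdot x-\psi(\theta)}\mu(dx).$$
Let $\Theta$ be the interior of the convex set where $\psi$ is finite. Let $M_1(\theta)$ be the moment matrix of $(1,W)$ under $\mu_\theta$. Deleting the first row and column of $M_1(\theta)^{-1}$ leaves the inverse of the covariance matrix $\psi''(\theta)$. The $(X,Y)$-block of $M_1(\theta)^{-1}$ vanishes if and only if the *partial covariance*
$$\rho(\theta)=\psi_{st}-\psi_{su}\psi_{uu}^{-1}\psi_{ut}\tag{2.1}$$
vanishes. Since $\rho$ is real analytic on $\Theta$, its zero set is either all of $\Theta$ or a Lebesgue null set.

2.2. *Laurent polynomials.* Let $A\subset\mathbb Z^k$ be a finite set whose differences generate $\mathbb Z^k$. Let $Q$ be its convex hull, $Q^\circ$ the interior of $Q$, and $\mathbb T=(\mathbb C^*)^k$. For $0\ne c\in\mathbb C^A$ define
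$$L_c(w)=\sum_{m\in A}c_mw^m,\qquad U_c=\{w\in\mathbb T:L_c(w)\neq0\},\qquad g_c(w)=\Big(\frac{w_i\,\partial_iL_c(w)}{L_c(w)}\Big)_{i\le k}.$$
We call $c$ *full* if $c_v\ne0$ for every vertex $v$ of $Q$, and *positive* if all $c_m>0$. Products, logarithms and absolute values of vectors are taken coordinatewise, and $[w^m]$ denotes the coefficient of $w^m$.

For positive $c$, the mean map $g_c$ is an analytic bijection of $(0,\infty)^k$ onto $Q^\circ$. Denote its inverse by $w_c(z)$, and put
$$\varphi_c(z)=\min_{u\in\mathbb R^k}\big(\log L_c(e^u)-z\cdot u\big),\qquad z\in Q^\circ .$$
The minimum is attained at $e^u=w_c(z)$, and
$$\log w_c(z)=-\nabla\varphi_c(z),\qquad \log L_c(w_c(z))=\varphi_c(z)-z\cdot\nabla\varphi_c(z).\tag{2.2}$$

**3. Zeros that survive a field.**

DEFINITION 1. The $(X,Y)$-block is a *persistent zero* if it vanishes in $M_1(\theta)^{-1}$ for every $\theta\in\Theta$.

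THEOREM 3.1. *Suppose that $Z$ takes finitely many values, all in $\mathbb Z^k$. The following are equivalent.*

(i) *The $(X,Y)$-block of $M_1(\theta)^{-1}$ vanishes for a set of fields $\theta$ of positive Lebesgue measure.*

(ii) *The $(X,Y)$-block is a persistent zero.*

(iii) *$X^{(N)}\perp Y^{(N)}\mid Z^{(N)}$ for every $N\ge1$.*

*In particular, for almost every $\theta\in\Theta$, if the partial covariance vanishes under $\mu_\theta$, then $X\perp Y\mid Z$.*

The vectors $X$ and $Y$ need be neither discrete nor bounded, and the support of $Z$ is arbitrary. For a discrete vector we obtain a statement about graphs.

COROLLARY 3.2. *Let $W=(W_1,\dots,W_n)$ be bounded and integer valued. For almost every $\theta\in\mathbb R^n$ the following hold.*

(a) *Every vanishing partial covariance of $\mu_\theta$, between two sets of coordinates given a third, is a conditional independence of $\mu_\theta$.*

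(b) *The graph $G$ of nonzero off-diagonal entries of the inverse covariance matrix of $\mu_\theta$ does not depend on $\theta$. It is the smallest graph with respect to which all the sums $W^{(N)}$, including $W$, have the global Markov property.*

PROOF. There are finitely many partial covariances, each analytic in $\theta$. Outside a null set, those which vanish at $\theta$ vanish identically. Apply Theorem 3.1 to the corresponding marginal of $\mu_\theta$ to get (a). If the conditioning set is empty, $\psi_{st}=0$ gives independence directly.

The same argument shows that $G$ is the graph of entries which do not vanish identically. Separation in $G$ makes the corresponding partial covariance vanish for all $\theta$, by the global Markov property of the normal law with the same covariance [14]. So all $W^{(N)}$ are Markov with respect to $G$. Minimality follows from (iii)$\Rightarrow$(ii). $\square$

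EXAMPLE 1. Let $(Y_1,Z_1)$ be a bounded vector of nonnegative integers. Given $(Y_1,Z_1)$, let $X_1$ be the number of heads in $Z_1$ coin tosses. This is a cut in the sense of [2], and it satisfies (iii). Take an independent triple $(X_2,Y_2,Z_2)$ of the same kind, with the roles of $X$ and $Y$ exchanged. Then $(X_1+X_2,\,Y_1+Y_2,\,(Z_1,Z_2))$ satisfies (iii). In general neither $\mathbf E[X\mid Z]$ nor $\mathbf E[Y\mid Z]$ is affine, so persistent zeros do not reduce to linearity of a regression.

3.1. *Reduction to Laurent polynomials.* Let $D_1\subset\mathbb R^p$ and $D_2\subset\mathbb R^q$ be open balls centered at $0$. Say that a function $y$ on $D_1\times D_2$ *factors* if
$$y(s,t)\,y(0,0)=y(s,0)\,y(0,t).$$
The substance of Theorem 3.1 is the following statement.

THEOREM 3.3. *Let $c:D_1\times D_2\to(0,\infty)^A$ be real analytic. Suppose that $\exp\varphi_{c(s,t)}(z)$ factors for every $z\in Q^\circ$. Then $[w^m]L_{c(s,t)}^N$ factors for all $N\ge1$ and $m\in\mathbb Z^k$.*

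PROOF OF THEOREM 3.1 FROM THEOREM 3.3. Statements (i) and (ii) are equivalent by analyticity. After an invertible affine change of $Z$, its set of values $A$ is as in Section 2.2. For small balls $D_1,D_2$ put
$$c_m(s,t)=\mathbf E[e^{s\cdot X+t\cdot Y};\,Z=m].$$
Then $\psi(s,t,u)=\log L_{c(s,t)}(e^u)$, and implicit differentiation gives
$$\partial_s\partial_t\,\varphi_{c(s,t)}(z)=\rho\big(s,t,\log w_{c(s,t)}(z)\big).$$
So (ii) is the hypothesis of Theorem 3.3. Also
$$[w^m]L^N_{c(s,t)}=\mathbf E\big[e^{s\cdot X^{(N)}+t\cdot Y^{(N)}};\,Z^{(N)}=m\big],$$
so (iii) is its conclusion. This proves (ii)$\Rightarrow$(iii).

For the converse, the multinomial theorem and Stirling's formula give, for rational $z\in Q^\circ$ and $N=j!\to\infty$,
$$\frac1N\log\,[w^{Nz}]L_c^N\ \longrightarrow\ \max\sum_m p_m\log\frac{c_m}{p_m}=\varphi_c(z).$$
The maximum is over probability vectors $p$ on $A$ with mean $z$. Thus (iii) makes $\exp\varphi_{c(s,t)}(z)$ factor for rational $z$, and by continuity for all $z$. $\square$

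We prove Theorem 3.3 in three steps. First, the family $c(s,t)$ extends to a product of algebraic varieties, over which the Euler characteristic of $U_c$ is constant. Second, this forces an integral of $|L_c|^{-2\alpha}$ over the complex torus to factor. Third, we recover the coefficients of $L_c^N$ from that integral. Throughout Sections 4–6 we assume the hypothesis of Theorem 3.3.

**4. Critical points.** By (2.2), for each $z$ the $k+1$ functions
$$w_{c(s,t)}(z)_1,\ \dots,\ w_{c(s,t)}(z)_k,\quad L_{c(s,t)}\big(w_{c(s,t)}(z)\big)\tag{4.1}$$
factor. Fix $z_0\in Q^\circ$ and replace $c_m$ by $c_m\,w_c(z_0)^m/L_c(w_c(z_0))$. This changes neither the hypothesis nor the conclusion of Theorem 3.3. So we assume that $c(s,t)$ is a probability vector with mean $z_0$.

LEMMA 4.1. *If the support of $d\in\mathbb C^A$ spans $\mathbb R^k$ affinely, then $g_d:U_d\to\mathbb C^k$ is dominant.*

PROOF. Write $\hat m=(1,m)$. By the Cauchy–Binet formula,
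$$L_d^{k+1}\det\frac{\partial g_d}{\partial\log w}=\det\sum_m d_mw^m\,\hat m\hat m^T=\sum_B\det(\hat m:m\in B)^2\prod_{m\in B}d_mw^m,$$
where $B$ runs over the affine bases in the support of $d$. Choose a linear form which is injective on $A$. A matroid with distinct weights has a unique basis of least weight, and the monomial of that basis cannot cancel. $\square$

PROPOSITION 4.2. *There are smooth irreducible affine varieties $S_1,S_2$, a morphism $F:S=S_1\times S_2\to\mathbb C^A$ and a Zariski open set $\Omega\subset S\times\mathbb C^k$ with the following properties.*

(a) *There are dense open sets $D_i'\subset D_i$ and analytic maps $\xi:D_1'\to S_1$, $\eta:D_2'\to S_2$ such that $c(s,t)=F(\xi(s),\eta(t))$.*

(b) *Every value of $F$ is full.*

(c) *The set $\Omega$ meets $\{b\}\times\mathbb C^k$ for every $b\in S$. The map $\pi(b,w)=(b,g_{F(b)}(w))$, defined on $\mathcal U=\{(b,w):b\in S,\ w\in U_{F(b)}\}$, is proper over $\Omega$.*

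(d) *The Euler characteristic $\chi(U_{F(b)})$ does not depend on $b\in S$.*

PROOF. *A rational formula for $c$.* Let $r\ge\max(2,|A|)$. The cumulants of order at most $r$ of a probability vector $c$ with mean $z_0$ are polynomials in $c$. Conversely, by interpolation, $c$ is a polynomial in these cumulants. By Legendre duality, these cumulants and the $r$-jet of $\varphi_c$ at $z_0$ are rational functions of one another, with powers of the Hessian determinants as denominators. Since
$$\varphi_{c(s,t)}=\varphi_{c(s,0)}+\varphi_{c(0,t)}-\varphi_{c(0,0)},$$
there is a rational map $F$, regular at all the points concerned, such that $c(s,t)=F(\xi(s),\eta(t))$. Here $\xi(s)=c(s,0)$ and $\eta(t)=c(0,t)$.

Let $\bar S_1,\bar S_2\subset\mathbb C^A$ be the Zariski closures of $\xi(D_1)$ and $\eta(D_2)$. They are irreducible, because the analytic functions on a ball form an integral domain. We regard $F$ as a rational map on $\bar S_1\times\bar S_2$.

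*Integrality.* We work in the field of quotients of complex valued analytic functions on $D_1\times D_2\times Q^\circ$. By Zariski density it contains $\mathbb C(\bar S_1\times\bar S_2\times\mathbb C^k)$. Let $y$ be one of the functions (4.1), and write $y=y'y''$ with
$$y'=y(s,0,z),\qquad y''=y(0,t,z)/y(0,0,z).$$
The field generated over $\mathbb C(\bar S_1)$ by the $k$ coordinates of $w_{c(s,0)}(z)$ contains $y'$. It also contains the $k$ algebraically independent elements $z_i$. Hence $y'$ is algebraic over $\mathbb C(\bar S_1\times\mathbb C^k)$. In the same way $y''$ is algebraic over $\mathbb C(\bar S_2\times\mathbb C^k)$.

Clearing denominators, we find nonzero regular functions $f(\xi,z)$ and $h(\eta,z)$ such that all the $y$ and $1/y$ are integral over
$$\mathbb C[\bar S_1\times\bar S_2\times\mathbb C^k][1/(fh)].$$
In the resulting monic equations substitute $z=g_{c(s,t)}(w)$, with $w\in(0,\infty)^k$. They become identities between rational functions of $(\xi,\eta,w)$ on a Zariski dense set, and so they hold identically.

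Let $S_1\subset\bar S_1$ be a nonempty smooth affine open set on which $f(\xi,\cdot)\not\equiv0$. Choose $S_2$ likewise for $h$, and put $\Omega=\{fh\neq0\}\subset S\times\mathbb C^k$. The monic equations give the following bound.

$(*)$ *For every compact $K\subset\Omega$ there is $C_K$ such that, if $F$ is regular at $b$, $w\in U_{F(b)}$ and $\pi(b,w)\in K$, then $|w_1|,\dots,|w_k|$ and $|L_{F(b)}(w)|$ lie in $[1/C_K,C_K]$.*

*Regularity of $F$.* Let $b_n\to b\in S$, where the $b_n$ lie in the dense open set on which $F$ is regular and has no zero coordinate. Put $c^n=F(b_n)$. Fix $z_*\in Q^\circ$ outside all hyperplanes spanned by points of $A$. Let $x_n\in\mathbb R^k$ minimize $\sum_m|c^n_m|e^{(m-z_*)\cdot x}$, and set
$$\nu_n=\sum_m|c_m^n|e^{m\cdot x_n},\qquad d^n_m=c^n_me^{m\cdot x_n}/\nu_n .$$
Then $|d^n|$ is a probability vector with mean $z_*$. Along a subsequence $d^n\to d$. The convex hull of the support of $d$ contains $z_*$, so this support spans affinely.

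By Lemma 4.1 there is $w_*\in U_d$ with $(b,g_d(w_*))\in\Omega$. Now
$$g_{c^n}(e^{x_n}w_*)=g_{d^n}(w_*)\to g_d(w_*),\qquad L_{c^n}(e^{x_n}w_*)=\nu_nL_{d^n}(w_*).$$
By $(*)$, the sequences $x_n$ and $\log\nu_n$ are bounded. Hence a subsequence of $c^n$ converges to a vector with the same support as $d$.

It follows that $F$ is locally bounded on $S$, and therefore regular, since $S$ is smooth. Moreover the convex hull of the support of $F(b)$ contains every $z_*$ as above. This proves (a) and (b). The bound $(*)$ now holds for all $b\in S$ and gives (c).

*The Euler characteristic.* Over the connected manifold $\Omega$, the map $\pi$ is a proper holomorphic map between manifolds of equal dimension. Its fibers are compact analytic subsets of $\mathbb T$, hence finite. So $\pi$ has a degree. For each $b$, a general $z$ satisfies $(b,z)\in\Omega$ and is a regular value of $g_{F(b)}$. It then has exactly $\deg\pi$ preimages.

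These preimages are the critical points of $L_{F(b)}(w)\,w^{-z}$ on $U_{F(b)}$, which is embedded by $(w,L_{F(b)})$ as a closed subvariety of $(\mathbb C^*)^{k+1}$. By Huh's theorem ([13], Theorem 1), a monomial with general exponents has exactly $(-1)^k\chi(U)$ critical points on a smooth irreducible closed $k$-dimensional subvariety $U$ of a torus. Thus $(-1)^k\chi(U_{F(b)})=\deg\pi$. $\square$

**5. Rigidity of a complex integral.** Let $dm$ be the Haar measure $\prod_i d^2w_i/|w_i|^2$ on $\mathbb T$, and put
$$J(c;\alpha,\beta)=\int_{\mathbb T}|L_c(w)|^{-2\alpha}\prod_i|w_i|^{2\beta_i}\,dm(w).$$
The aim of this section is to show that $J(F(\xi,\eta);\alpha,\beta)$ is a function of $\xi$ times a function of $\eta$. The interpretation of such integrals as Hodge norms goes back at least to Deligne and Mostow [8].

5.1. *Convergence.*

LEMMA 5.1. *There is $\alpha_0\in(0,1/\operatorname{diam}Q)$ with the following property. Put $\mathcal C=\{(\alpha,\beta):0<\alpha<\alpha_0,\ \beta\in\alpha Q^\circ\}$. For $(\alpha,\beta)\in\mathcal C$ and full $c$,*
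$$J(c;\alpha,\beta)\asymp\sum_{n\in\mathbb Z^k}e^{2\beta\cdot n}\Big(\max_m|c_m|e^{m\cdot n}\Big)^{-2\alpha}<\infty,\tag{5.1}$$
*with constants independent of $c$. The function $J$ is continuous in full $c$, and holomorphic in complex $(\alpha,\beta)$ with real part in $\mathcal C$.*

PROOF. The Brudnyi–Ganzburg inequality [5] says that a real polynomial $P$ of degree $d$ on a ball satisfies $|P|\le\varepsilon\max|P|$ on a set of measure at most $C\varepsilon^{1/d}$. Apply it to $|w^aL_c|^2$, where $w^a$ clears denominators. We get $\alpha_1>0$ such that, for $0<\alpha\le\alpha_1$, the integral of $|L_c|^{-2\alpha}$ over $\{1\le|w_i|\le e\}$ is comparable to $(\max_m|c_m|)^{-2\alpha}$. Take $\alpha_0<\min(\alpha_1,1/\operatorname{diam}Q)$.

Summing over the translates of this region by $e^n$ gives the comparison in (5.1). The series converges, locally uniformly in full $c$, because $\beta/\alpha\in Q^\circ$. The bound with exponent $\alpha_1$ gives uniform integrability on each translate, and hence continuity in $c$. Holomorphy follows by dominated convergence. $\square$

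5.2. *A local system.* Consider a smooth projective compactification of $U_c$ whose boundary is a simple normal crossing divisor. For each boundary component $E$ the vector
$$(\operatorname{ord}_EL_c,\ \operatorname{ord}_Ew)\in\mathbb Z^{k+1}$$
is nonzero, because $U_c$ is closed in $(\mathbb C^*)^{k+1}$.

By generic topological triviality [18], $\mathbb C^A\setminus\{0\}$ is a finite union of connected pieces, over each of which the $U_c$ form a locally trivial fibration. Choose one $c$ in each piece, and one such compactification of $U_c$. Call a rational point $(\alpha,\beta)\in\mathcal C$ *admissible* if
$$-\alpha\operatorname{ord}_EL_c+\beta\cdot\operatorname{ord}_Ew\notin\mathbb Z$$
for the finitely many components $E$ that occur. Admissible points are dense in $\mathcal C$.

Fix an admissible point, with common denominator $n$. The equation
$$y^n=L_c(w)^{-n\alpha}w^{n\beta}$$
defines a cyclic unramified covering $\tilde U_c\to U_c$, and in the same way a covering of $\mathcal U$. Let $\kappa$ be the character by which the covering group acts on $y$. Let $\mathcal L$ be the rank one local system on $\mathcal U$ given by the $\kappa$-part of the direct image of the constant sheaf. Write $\mathrm{pr}:\mathcal U\to S$ for the projection.

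LEMMA 5.2. *The sheaf $\mathcal F=R^k\mathrm{pr}_!\,\mathcal L^\vee$ is a local system on all of $S$.*

A general form of this principle, identifying the singular locus of Euler integrals with the locus where the Euler characteristic drops, is due to Matsubara-Heo [16]. We include a proof of the case we need.

PROOF. For each chosen $c$, the monodromy around every boundary component is nontrivial. Hence the cohomology of $\mathcal L^\vee$ on $U_c$ agrees with its cohomology with compact support; compare [11]. As $U_c$ is smooth and affine, both vanish outside degree $k$. By local triviality this vanishing holds for every $c$. Thus $R\,\mathrm{pr}_!\mathcal L^\vee=\mathcal F[-k]$, and the stalk $\mathcal F_b$ has dimension $(-1)^k\chi(U_{F(b)})$. This is constant by Proposition 4.2(d).

The morphism $\mathrm{pr}$ is affine, so $R\,\mathrm{pr}_!$ is left exact for the perverse $t$-structure ([3], Corollaire 4.1.2). Therefore $\mathcal F[\dim S]$ is perverse. In particular $\mathcal F$ has no nonzero local section supported on a proper subvariety.

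Let $B$ be a small connected neighborhood of $b$ such that $\mathcal F_b=\mathcal F(B)$. The sheaf $\mathcal F$ is locally constant off a proper subvariety, whose complement in $B$ is connected and dense. A section over $B$ with zero germ at some point therefore vanishes on this complement, and so it is zero. Hence $\mathcal F(B)\to\mathcal F_{b'}$ is injective for every $b'\in B$. The dimensions agree, so it is bijective. $\square$

5.3. *The Hodge norm.* We use the following result.

DELIGNE'S THEOREM ([7], Sections 1.11–1.13). *Let $\mathcal V$ be a polarizable complex variation of Hodge structure on a smooth connected algebraic curve, and suppose that it is a direct summand of an integral variation. Then $\mathcal V=\bigoplus_i\mathcal S_i\otimes W_i$, where the $\mathcal S_i$ are pairwise nonisomorphic irreducible local systems and the $W_i$ are vector spaces. Each $\mathcal S_i$ carries a polarizable complex variation, unique up to a shift of the indices. The $W_i$ carry Hodge structures for which the decomposition is a decomposition of variations.*

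Keep $(\alpha,\beta)$ admissible. Let $C$ be a smooth connected affine curve with a morphism to $S_1$. For $\xi\in C$ and $\eta\in S_2$ write $J(\xi,\eta)=J(F(\xi,\eta);\alpha,\beta)$.

LEMMA 5.3. *For each $\eta\in S_2$ there is an irreducible local subsystem $\mathcal S_\eta$ of $\mathcal F^\vee|_{C\times\{\eta\}}$ with the following property. If $\mathcal S_\eta\cong\mathcal S_{\eta'}$, then $\log J(\cdot,\eta)-\log J(\cdot,\eta')$ is harmonic outside a finite subset of $C$.*

PROOF. Fix $\eta$. By equivariant resolution of singularities, there is a nonempty Zariski open $C'\subset C$ over which the varieties $\tilde U_{F(\xi,\eta)}$ have a smooth projective family of compactifications $\mathcal X_\xi$, on which the covering group acts. Let $\mathcal V$ be the $\kappa$-part of their primitive cohomology in degree $k$, for an invariant relatively ample class. This is a variation to which Deligne's theorem applies.

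Its top Hodge component $\mathcal V^{k,0}_\xi$ consists of the holomorphic $k$-forms of character $\kappa$ on $\mathcal X_\xi$. These are the square integrable holomorphic forms of that character on $\tilde U_c$, where $c=F(\xi,\eta)$. Each can be written as $a(w)\,\omega$, with $a$ holomorphic on $U_c$ and
$$\omega=y\,\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_k}{w_k}.$$
The form $\omega$ is square integrable by Lemma 5.1. We claim that $a$ must be constant.

The function $|L_c|^{-2\alpha}$ is locally bounded below on $\mathbb T$. So $a$ is locally square integrable there, and it extends holomorphically to $\mathbb T$. Write $a=\sum_ja_jw^j$. We have $|L_c(w)|\le C_0\exp\max_{m\in Q}m\cdot x$, where $x=\log|w|$. If $a_j\ne0$, Parseval's identity therefore gives
$$\int_{\mathbb R^k}\exp\Big(2(j+\beta)\cdot x-2\alpha\max_{m\in Q}m\cdot x\Big)dx<\infty .$$
This forces $j+\beta\in\alpha Q^\circ$. Then $|j|\le\alpha\operatorname{diam}Q<1$, so $j=0$, as claimed.

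Thus $\mathcal V^{k,0}$ is a line bundle with holomorphic frame $\omega$. If $H$ is the flat Hermitian form defining the polarization, then $H(\omega,\omega)$ is a nonzero constant multiple of $J(\xi,\eta)$.

Apply Deligne's theorem. Since $\mathcal V^{k,0}$ has rank one, it lies in a single summand $\mathcal S\otimes W$. It has the form $\mathcal E\otimes e$, where $e\in W$ and $\mathcal E$ is the top Hodge bundle of $\mathcal S$, which has rank one. The restriction of $H$ to $\mathcal S\otimes e$ is a nonzero flat Hermitian form $H_{\mathcal S}$ on $\mathcal S$. By Schur's lemma such a form is unique up to a real factor. For any local holomorphic frame $\sigma$ of $\mathcal E$ we obtain
$$\partial\bar\partial\log J(\cdot,\eta)=\partial\bar\partial\log|H_{\mathcal S}(\sigma,\sigma)|.\tag{5.2}$$
By the uniqueness assertion in Deligne's theorem, the right side depends only on the isomorphism class of the local system $\mathcal S$. This remains true after removing finitely many more points from $C'$.

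It remains to embed $\mathcal S$ in $\mathcal F^\vee$. Shrink $C'$ so that the open varieties form a topological fibration over it. Restriction from $\mathcal X_\xi$ to $\tilde U_c$, followed by Poincaré duality, gives a morphism of local systems
$$\mathcal V\longrightarrow\mathcal F^\vee|_{C'\times\{\eta\}}.$$
A nonzero holomorphic form on $\mathcal X_\xi$ has nonzero cohomology class on a dense Zariski open subset ([6], Corollaire 3.2.13). So the morphism does not kill $\omega$, and it is injective on the irreducible system $\mathcal S\otimes e$. Since $\pi_1(C')\to\pi_1(C)$ is onto, the image extends to an irreducible subsystem $\mathcal S_\eta$ over $C$. Now (5.2) proves the lemma. $\square$

PROPOSITION 5.4. *Let $\xi,\xi'\in S_1$ and $\eta,\eta'\in S_2$. Put*
$$c^1=F(\xi,\eta),\quad c^2=F(\xi',\eta'),\quad c^3=F(\xi,\eta'),\quad c^4=F(\xi',\eta).$$
*For all $(\alpha,\beta)$ with real part in $\mathcal C$,*
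$$J(c^1;\alpha,\beta)\,J(c^2;\alpha,\beta)=J(c^3;\alpha,\beta)\,J(c^4;\alpha,\beta).\tag{5.3}$$

PROOF. By Lemma 5.1 it is enough to treat admissible $(\alpha,\beta)$. We may assume $\xi\ne\xi'$. Let $C$ be the normalization of an irreducible closed curve in $S_1$ through $\xi$ and $\xi'$.

By Lemma 5.2 and the connectedness of $S_2$, the local systems $\mathcal F^\vee|_{C\times\{\eta\}}$ are all isomorphic. Hence the $\mathcal S_\eta$ fall into finitely many isomorphism classes.

There is a dense Zariski open $S_2'\subset S_2$ on which the order of each coordinate $F_m(\cdot,\eta)$, at each point at infinity of $C$, is independent of $\eta$. For $\eta,\eta'\in S_2'$ consider the function
$$\log J(\cdot,\eta)-\log J(\cdot,\eta').$$
It is continuous on $C$, and by (5.1) it is bounded near the points at infinity. If $\mathcal S_\eta\cong\mathcal S_{\eta'}$, Lemma 5.3 shows that it is harmonic off a finite set. It then extends harmonically to the compactification of $C$, so it is constant.

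Call $\eta$ and $\eta'$ equivalent when this function is constant. The equivalence classes are closed in $S_2'$, by continuity of $J$, and there are finitely many of them. Since $S_2'$ is connected, there is only one. This proves (5.3) for $\eta,\eta'\in S_2'$, and continuity gives the rest. $\square$

**6. Proof of Theorem 3.3.** For positive $c$, $\alpha>0$ and $\beta\in\alpha Q^\circ$, consider the real integral
$$I(c;\alpha,\beta)=\int_{\mathbb R^k}L_c(e^u)^{-\alpha}e^{\beta\cdot u}\,du .$$
We transfer (5.3) from $J$ to $I$ by stationary phase, and then read off the coefficients from the poles of $I$.

6.1. *The positive critical point.* For positive $c$ and real $z\in Q^\circ$ put
$$G_{c,z}(w)=\log|L_c(w)|-z\cdot\log|w|.$$
Its critical points on $U_c$ form the set $g_c^{-1}(z)$. By Lemma 4.1, $g_c$ is a finite unramified covering over some dense Zariski open $V\subset\mathbb C^k$. This covering is connected, because $U_c$ is irreducible. For $z\in V\cap Q^\circ$ write the critical points as $w^0,\dots,w^r$, with $w^0=w_c(z)$. Then $G_{c,z}(w^0)=\varphi_c(z)$.

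LEMMA 6.1. *For $z$ in a dense open subset of $V\cap Q^\circ$,*
$$G_{c,z}(w^i)+G_{c,z}(w^j)\ne2\varphi_c(z)\qquad\text{unless } i=j=0.$$

PROOF. Suppose that equality holds, for fixed branches $w^i,w^j$, on an open set of real $z$. Differentiating in $z$ gives $|w^i||w^j|=(w^0)^2$. As $c$ is real, the complex conjugates of $w^i,w^j$ are branches $w^{i'},w^{j'}$. Therefore
$$w^iw^{i'}w^jw^{j'}=(w^0)^4,$$
and this holds for nearby complex $z$ as well. For each $l$, continue this identity along a loop which carries $w^0$ to $w^l$. We find that $\log|w^l|$ is the average of four of the vectors $\log|w^0|,\dots,\log|w^r|$.

At each $z$, one of these vectors is an extreme point of their convex hull, and then the four vectors must be equal to it. Some index $l$ has this property on an open set of complex $z$. A holomorphic function of constant modulus is constant. Continuing back along the loop, we obtain $w^i=\epsilon w^0$ for a constant $\epsilon\in\mathbb T$.

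So $g_c(\epsilon w)=g_c(w)$ identically, and $L_c(\epsilon w)/L_c(w)$ is constant. Hence $\epsilon^m$ does not depend on $m\in A$. The differences of $A$ generate $\mathbb Z^k$, so $\epsilon=1$ and $i=0$. Likewise $j=0$. $\square$

Laplace's method defines a formal power series $R_{c,z}$, with positive constant term, by
$$I(c;\tau,\tau z)\sim\tau^{-k/2}e^{-\tau\varphi_c(z)}R_{c,z}(1/\tau),\qquad\tau\to+\infty .$$

LEMMA 6.2. *Let $c$ be positive and $z\in Q^\circ$. Suppose that the critical points $w^0,\dots,w^r$ of $G_{c,z}$ are nondegenerate, with $w^0=w_c(z)$. Suppose also that $\operatorname{ord}_EL_c\neq z\cdot\operatorname{ord}_Ew$ for all boundary components $E$ of a compactification as in Section 5.2. Fix $\alpha\in(0,\alpha_0)$ and put $\tau=\alpha+iT$. As $T\to+\infty$,*
$$J(c;\tau,\tau z)\sim\tau^{-k}\sum_{j=0}^r e^{-2\tau G_{c,z}(w^j)}B_j(1/\tau).$$
*Here the $B_j$ are formal power series, and $B_0=C_kR_{c,z}^2$ for a constant $C_k\ne0$ depending only on $k$.*

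PROOF. With $G=G_{c,z}$, the integral is $\int e^{-2\tau G}dm$. Use a partition of unity on the compactification.

Near a boundary point, let the boundary be $y_1\cdots y_l=0$. Then $G=\sum_{i\le l}\ell_i\log|y_i|$ plus a smooth function, with all $\ell_i\ne0$. The measure $e^{-2\alpha G}dm$ is $\prod_{i\le l}|y_i|^{b_i}$ times a smooth positive density, and $b_i>-2$ by Lemma 5.1. Let $\vartheta=y_1\partial_{y_1}+\bar y_1\partial_{\bar y_1}$. The function $\vartheta G$ is smooth and does not vanish near the point. Integration by parts with $(\vartheta G)^{-1}\vartheta$ produces no boundary terms, and it preserves the class of amplitudes $\prod|y_i|^{b_i}\times C_c^\infty$. So these pieces are $O(T^{-M})$ for every $M$. The usual stationary phase expansion applies to the remaining pieces.

At $w^0$, the analytic Morse lemma gives coordinates $y$, defined over the reals, such that
$$\log L_c(e^u)-z\cdot u=\varphi_c(z)+\tfrac12\sum y_i^2,\qquad du=a(y)\,dy .$$
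With $\Delta_y=\sum\partial_{y_i}^2$, we have
$$R_{c,z}(1/\tau)=(2\pi)^{k/2}\big[e^{\Delta_y/(2\tau)}a\big](0).$$
In the complex integral the phase is $\frac12\sum(y_i^2+\bar y_i^2)$ and the amplitude is $a(y)a(\bar y)$. Hence $B_0(1/\tau)$ is a universal nonzero constant times
$$\big[e^{(\Delta_y+\Delta_{\bar y})/(2\tau)}a(y)a(\bar y)\big](0)=\Big(\big[e^{\Delta_y/(2\tau)}a\big](0)\Big)^2.\qquad\square$$

6.2. *The real integral.* Fix $(s_0,t_0)\in D_1'\times D_2'$. Choose $z_*$ as in Lemma 6.1 for $c(s_0,t_0)$, with $(\xi(s_0),\eta(t_0),z_*)\in\Omega$. For $s,s'$ near $s_0$ and $t,t'$ near $t_0$, put
$$c^1=c(s,t),\quad c^2=c(s',t'),\quad c^3=c(s,t'),\quad c^4=c(s',t).$$
Let $z$ be near $z_*$ and write $\varphi_l=\varphi_{c^l}(z)$. By hypothesis, $\varphi_1+\varphi_2=\varphi_3+\varphi_4$.

By Proposition 4.2(c), the critical points of each $G_{c^l,z}$ are nondegenerate, and they are exactly the small perturbations of the critical points for $c(s_0,t_0)$ and $z_*$. So, by Lemma 6.1, the only pair of critical points of $G_{c^1,z}$ and $G_{c^2,z}$ whose values add up to $\varphi_1+\varphi_2$ is the pair of positive ones. The same is true for $c^3,c^4$.

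Take $z$ outside the finitely many hyperplanes excluded in Lemma 6.2, and insert the expansions into (5.3). Terms with distinct real frequencies in $T$ can be compared separately. The terms containing $e^{-2\tau(\varphi_1+\varphi_2)}$ give
$$(R_{c^1,z}R_{c^2,z})^2=(R_{c^3,z}R_{c^4,z})^2 .$$
The constant terms are positive, so
$$R_{c^1,z}R_{c^2,z}=R_{c^3,z}R_{c^4,z}.\tag{6.1}$$

This formal identity implies an exact one. The function
$$\log L_{c^1}(e^u)+\log L_{c^2}(e^{u'})-z\cdot(u+u')-\varphi_1-\varphi_2$$
on $\mathbb R^{2k}$ is analytic, proper and convex. Its only critical point is a nondegenerate minimum with value $0$. Let $v_{12}(r)$ be the volume of the set where it is at most $r$. Then $v_{12}$ is analytic for $r>0$. By the Morse lemma, and because the dimension $2k$ is even, $v_{12}$ is also a convergent power series near $r=0$. Moreover
$$I(c^1;\tau,\tau z)\,I(c^2;\tau,\tau z)=\tau e^{-\tau(\varphi_1+\varphi_2)}\int_0^\infty e^{-\tau r}v_{12}(r)\,dr .$$
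Define $v_{34}$ in the same way. By (6.1) and Watson's lemma, $v_{12}$ and $v_{34}$ have the same Taylor series at $0$. Hence they are equal. By continuity and analytic continuation in $z$, we conclude that
$$I(c^1;\alpha,\beta)\,I(c^2;\alpha,\beta)=I(c^3;\alpha,\beta)\,I(c^4;\alpha,\beta)\tag{6.2}$$
for all $\alpha>0$ and $\beta\in\alpha Q^\circ$.

6.3. *The coefficients.* We use the meromorphic continuation of $I$ in $\beta$; compare [4]. Fix a vertex $v$ of $Q$, and let $\Gamma$ be the cone generated by $Q-v$. Expand formally
$$\Big(\frac{L_c(w)}{c_vw^v}\Big)^{-\alpha}=\sum_{n\in\Gamma\cap\mathbb Z^k}\gamma_n(c;\alpha)\,w^n .$$
Since $\Gamma$ is pointed, each $\gamma_n$ is a polynomial in $\alpha$.

Subdivide the inner normal fan of $Q$ into unimodular cones. A maximal cone $\sigma$ has generators $r_1,\dots,r_k$, which are all minimized on $Q$ at one vertex $v_\sigma$. The substitution $u=\sum r_i\log y_i$ on $-\sigma$ gives
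$$I(c;\alpha,\beta)=\sum_\sigma\int_{(0,1]^k}L_\sigma(y)^{-\alpha}\prod_iy_i^{\lambda_i-1}\,dy,\qquad\lambda_i=r_i\cdot(\beta-\alpha v_\sigma).$$
Here $L_\sigma=w^{-v_\sigma}L_c$ is a polynomial in $y$ which is positive on $[0,1]^k$. By Taylor's formula, each term is meromorphic in $\lambda$, with at most simple poles along the hyperplanes $\lambda_i\in\{0,-1,-2,\dots\}$. For nonnegative integers $j_i$, its coefficient of $\prod_i(\lambda_i+j_i)^{-1}$ at $\lambda=-j$ is the Taylor coefficient of $y^j$ in $L_\sigma^{-\alpha}$.

Take an irrational $\alpha>0$ and $n\in\Gamma\cap\mathbb Z^k$. Choose $\zeta$ in the interior of $\Gamma$, orthogonal to none of the generators, and set $\beta=\alpha v-n+\varepsilon\zeta$. If $v_\sigma\ne v$, some $\lambda_i$ is irrational at $\varepsilon=0$, so the pole of that term has order less than $k$. If $v_\sigma=v$, then $\lambda_i=-r_i\cdot n+\varepsilon\,r_i\cdot\zeta$, with $r_i\cdot n\ge0$ and $r_i\cdot\zeta>0$. Therefore
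$$\lim_{\varepsilon\to0}\varepsilon^kI(c;\alpha,\alpha v-n+\varepsilon\zeta)=c_v^{-\alpha}\gamma_n(c;\alpha)\sum_{\sigma:\,v_\sigma=v}\ \prod_i\frac1{r_i\cdot\zeta}.$$
The last sum is positive and independent of $c$.

Apply this to (6.2). The case $n=0$ gives $c^1_vc^2_v=c^3_vc^4_v$. The other cases then give
$$\gamma_n(c^1;\alpha)\gamma_n(c^2;\alpha)=\gamma_n(c^3;\alpha)\gamma_n(c^4;\alpha).$$
This is a polynomial identity in $\alpha$, so it holds at $\alpha=-N$. Since $[w^{Nv+n}]L_c^N=c_v^N\gamma_n(c;-N)$, we obtain for all $m$ and $N$
$$[w^m]L^N_{c(s,t)}\cdot[w^m]L^N_{c(s',t')}=[w^m]L^N_{c(s,t')}\cdot[w^m]L^N_{c(s',t)}.$$
By analyticity this extends to all $s,s'\in D_1$ and $t,t'\in D_2$. Taking $s'=0$ and $t'=0$ completes the proof of Theorem 3.3, and so of Theorem 3.1. $\square$

**7. Arbitrary measures.** We now show what can go wrong outside the setting of Theorem 3.1, and how to repair it.

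7.1. *Two counterexamples.* Both have scalar $X,Y,Z$ and use the following observation. Suppose that, for a fixed $s$, we have $\psi_s=H(\psi_u)$ for all $(t,u)$, with $H$ smooth. Then $\psi_{st}=H'\psi_{ut}$ and $\psi_{su}=H'\psi_{uu}$, so $\rho(s,t,u)=0$.

EXAMPLE 2 (Boundedness cannot be dropped). Choose a labeled forest with each edge colored red or blue, giving each such forest on $\{1,\dots,n\}$ the weight $10^{-n}/n!$, for $n\ge0$. Let $X$ and $Y$ count the red and blue edges, and let $Z$ count the vertices. Put $b=e^s+e^t$ and $w=e^u/10$. By Cayley's formula, up to an additive constant,
$$\psi=\sum_{n\ge1}\frac{n^{n-2}b^{n-1}w^n}{n!}=\frac{T-T^2/2}{b},$$
where $T=\sum_{n\ge1}n^{n-1}(bw)^n/n!$ is the tree function. The series converge near $\theta=0$, where $bw=1/5<1/e$. Termwise differentiation gives
$$\psi_u=\frac Tb,\qquad\psi_s=\frac{e^sT^2}{2b^2}=\frac{e^s}2\,\psi_u^2 .$$
So the zero is persistent. But given $Z=2$, both $X=1$ and $Y=1$ have positive probability, and they cannot occur together. Thus $X$ and $Y$ are not conditionally independent.

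EXAMPLE 3 (The exceptional fields do occur). Let $B_1,B_2$ be independent and uniform on $\{0,1,2\}$, and put
$$X=B_1B_2,\qquad Y=B_1^2+B_2^2,\qquad Z=B_1+B_2 .$$
When $s=0$, the $B_i$ remain independent and identically distributed under $\mu_\theta$, so $\psi_s=\psi_u^2/4$. Hence $\rho$ vanishes on the hyperplane $s=0$. Given $Z=2$, however, $(X,Y)$ takes exactly the values $(1,2)$ and $(0,4)$. So the field must act on all the variables, and the null set in Theorem 3.1 may contain $\theta=0$.

7.2. *One more parameter.* Let $Z$ now be any random vector in $\mathbb R^k$. Assume only that the Laplace transform of $(X,Y)$ is finite on $D_1\times D_2$. For $\theta\in D_1\times D_2\times\mathbb R^k$ and $\lambda>0$, let $\mu_{\theta,\lambda}$ be the probability measure whose density with respect to $\mu$ is proportional to
$$\exp(s\cdot X+t\cdot Y+u\cdot Z-\lambda|Z|^2).$$
Let $\rho_d(\theta,\lambda)$ be the covariance, under $\mu_{\theta,\lambda}$, of the residuals of $X$ and $Y$ after regression on the polynomials in $Z$ of degree at most $d$. When the moment matrix of $X$, $Y$ and these monomials is invertible, $\rho_d=0$ means that the $(X,Y)$-block of its inverse vanishes.

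THEOREM 7.1. (a) *If, for one $d\ge1$, $\rho_d$ vanishes on a set of $(\theta,\lambda)$ of positive measure, then $X\perp Y\mid Z$.*

(b) *$X\perp Y\mid Z$ if and only if $\rho_d(\theta,\lambda)\to0$ as $d\to\infty$, for every $(\theta,\lambda)$.*

The proof is much easier than that of Theorem 3.1, because a quadratic field can concentrate $Z$ near any point. The same device underlies Eldan's stochastic localization [10].

PROOF. Fix $(s,t)$, and let $\nu$ be the law of $Z$ under the field $(s,t,0)$. Under this field let $f(Z)$ and $g(Z)$ be the conditional means of $X$ and $Y$, and let $h(Z)$ be their conditional covariance. These functions are unchanged when $u$ and $\lambda$ vary. If $P_d$ is the projection onto polynomials of degree at most $d$ under $\mu_{\theta,\lambda}$, then
$$\rho_d=\mathbf E_{\theta,\lambda}\,h+\mathbf E_{\theta,\lambda}\big[(f-P_df)(g-P_dg)^T\big].\tag{7.1}$$
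It suffices to show that $h=0$ almost everywhere for each $(s,t)$. For then, using a countable dense set of $(s,t)$, almost every conditional log-Laplace transform has zero mixed derivatives, and this gives $X\perp Y\mid Z$.

(a) By analyticity, $\rho_d$ vanishes identically. Take $u=2\lambda z_0$, so that the law of $Z$ is proportional to $e^{-\lambda|z-z_0|^2}\nu(dz)$. We claim that, for $\Phi\in L^1(\nu)$ and $\nu$-almost every $z_0$,
$$\mathbf E_{\theta,\lambda}|\Phi(Z)-\Phi(z_0)|\to0\qquad(\lambda\to\infty).$$
Write the Gaussian weight as a mixture of indicators of balls centered at $z_0$. By the Lebesgue–Besicovitch differentiation theorem, the balls of radius at most $\delta$ contribute an amount that tends to $0$ with $\delta$, uniformly in $\lambda$. The other balls contribute $O(e^{-\lambda\delta^2})$ before normalization, while the normalizing constant is at least $e^{-\lambda\delta^2/4}\nu(B(z_0,\delta/2))$. The claim follows.

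Apply it to the entries of $h,f,g$ and to $|f|^2,|g|^2$. The variances of $f$ and $g$ tend to zero. The last term of (7.1) therefore tends to zero, by the Cauchy–Schwarz inequality. Hence $h(z_0)=0$.

(b) Under $\mu_{\theta,\lambda}$ the vector $Z$ has exponential moments, so polynomials are dense in $L^2$ of its law. By (7.1), $\rho_d\to\mathbf E_{\theta,\lambda}h$. This limit vanishes under conditional independence. Conversely, if it vanishes for all $u$, then $h=0$ by the uniqueness theorem for Laplace transforms. $\square$

7.3. *The link with conditional triangularity.* For scalar $X$ and $Y$, Corollary 6.2 of [12] identifies $\rho(\theta)=0$ with the conditional triangularity, with respect to $Z$, of the orthonormal polynomials associated with $M_1(\theta)$. Our results therefore answer the question raised there, up to a null set of fields.

COROLLARY 7.2. *If $Z$ is bounded and integer valued, then conditional triangularity implies $X\perp Y\mid Z$ for almost every measure $\mu_\theta$. For arbitrary $Z$, the same implication holds for almost every measure $\mu_{\theta,\lambda}$.*

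Section 6.3 of [12] shows that conditional independence alone does not produce zeros. In the discrete case, Theorem 3.1 says exactly what must be added to obtain a persistent zero: conditional independence at every sample size.

We do not know whether the linear field suffices for every measure whose Laplace transform is finite everywhere. That class contains the normal laws and all compactly supported laws, and it excludes Example 2. Our proof uses the algebraicity of $L_c$, and it does not settle this question even for finite supports that lie in no lattice.
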